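\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{proof}{Proof}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Classifying the coorbit spaces of nilpotent Lie groups using coarse rigidity}
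\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every square-integrable representation of a nilpotent Lie group defines a scale
of coorbit spaces, generalizing the modulation spaces $M^p(\R^d)$ of the
Heisenberg group. Gr\"ochenig distinguished these scales for several specific
groups, and suggested that two representations $\pi_1,\pi_2$ on the same Hilbert
space have equal coorbit spaces only if $G_1/\ker\pi_1\cong G_2/\ker\pi_2$.

We settle this problem. If both representations are realized on $L^2(\R^d)$ as in
Kirillov's theory, or more generally if their Lie algebras generate the same
associative algebra of operators, then a much stronger statement holds: a single
nontrivial embedding between coorbit spaces of $\pi_1$ and $\pi_2$ forces
$\pi_1(G_1)=\pi_2(G_2)$. For unrestricted realizations the statement is false. Any two
such representations can be realized with the same smooth vectors and the same
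unweighted coorbit spaces. As applications, we obtain a Beurling--Helson type
theorem for all these spaces, and a continuum of inequivalent scales on $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the class of \emph{generalized modulation spaces},
that is, of coorbit spaces associated to nilpotent Lie groups. Coorbit theory goes
back to Feichtinger and Gr\"ochenig \cite{FG1,FG2}. In the nilpotent setting it
starts from an irreducible unitary representation $\pi$ of a connected, simply
connected nilpotent Lie group $G$ that is square-integrable modulo the center $Z$,
and from a nonzero smooth vector $g$. The coorbit space $\Co_\pi(L^p)$ is then
defined by the norm
\[
\|f\|_{\Co_\pi(L^p)}=\Big(\int_{G/Z}|\langle f,\pi(x)g\rangle|^p\,d\dot x\Big)^{1/p}.
\]
Kirillov's theory realizes $\pi$ on some $L^2(\R^d)$, and the coorbit spaces become
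spaces of tempered distributions. For $p<2$ they consist of the functions having a
sparse expansion in the coherent states $\pi(x)g$. Spaces of this kind, and close
relatives, have appeared in several contexts:
\begin{itemize}
\item the modulation spaces $M^p(\R^d)$, which belong to the Heisenberg group;
\item the spaces used for pseudodifferential calculi on nilpotent groups in
\cite{BB,Ma};
\item the Heisenberg-modulation spaces of Fischer, Rottensteiner and Ruzhansky
\cite{FRR}, which belong to the Dynin--Folland group;
\item Gr\"ochenig's examples for groups of dimension five and six \cite{Gr};
\item the twisted modulation spaces of \cite{BT}.
\end{itemize}

The general theory does not say whether different groups produce different spaces.
The question of how to prove such a distinction was raised in \cite{FRR}; see also
\cite[Section 4.3]{Be}. It was answered in \cite{FRR} for the Dynin--Folland group,
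by means of a decomposition space description and Voigtlaender's embedding theory
\cite{Vo}. Gr\"ochenig \cite{Gr} gave a shorter argument based on the modulation
space norms of Gaussian chirps, and treated several low-dimensional groups. For
instance, he showed that $G_{5,3}$ yields new spaces on $\R^2$, whereas $G_{6,16}$
only yields modulation spaces. These examples led him to suggest the following
statement \cite[Section 1]{Gr}, which he left open and which we call
\emph{Gr\"ochenig's conjecture}:
\begin{quote}
If two representations $\pi_1,\pi_2$ on a common Hilbert space have equal coorbit
spaces, then the groups $G_1/\ker\pi_1$ and $G_2/\ker\pi_2$ are isomorphic.
\end{quote}
To our knowledge, all earlier results on this problem concern specific groups.

For wavelet coorbit spaces, the corresponding question is much better understood.
F\"uhr and Koch \cite{FK} showed that equality of the spaces is a coarse geometric
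property of one distinguished map between the two dilation groups; see
\cite{FVV,AFJ} for subsequent developments. For shearlet groups they then converted
this coarse property into an algebraic identity, using the fact that a bounded
polynomial is constant. We follow the same two steps, although both require new
proofs. A general nilpotent group does not come with a frequency covering from
which the distinguished map could be read off, so we extract it from matrix
coefficients. The resulting map has no regularity at all, and the polynomials have
to be found elsewhere, namely in the conjugation action of one group on the Lie
algebra of the other.

\subsection{Structure and overview of the paper}

We consider two questions:
\begin{enumerate}
\item When is a coorbit space of one representation equal to, or contained in, a
coorbit space of another one?
\item How does the answer depend on the way the two representations are realized
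on a common Hilbert space?
\end{enumerate}

Section~\ref{sec:fund} collects the necessary background. It also introduces
\emph{compatibility}: two representations are compatible if they have the same
smooth vectors, and their Lie algebras generate the same associative algebra of
operators. Any two realizations on $L^2(\R^d)$ provided by Kirillov's theory are
compatible, whatever the groups and polarizations. This is the setting of the
examples in \cite{FRR,Gr}.

In Section~\ref{sec:comp} we show that a nontrivial embedding of coorbit spaces
produces a \emph{comparison map}, which assigns to each coherent state of one group
a uniformly correlated coherent state of the other. Section~\ref{sec:rigid} is the
core of the paper. Theorem~\ref{thm:rigid} states that, for compatible
representations, a comparison map exists only if one group of operators is contained
in the other, and that it is then at bounded distance from the inclusion.

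Section~\ref{sec:main} answers the first question. By Theorem~\ref{thm:main} and
Corollary~\ref{cor:emb}, compatible representations satisfy, for $1\le p,q\le\infty$,
\[
\Co_{\pi_1}(L^p)\subset\Co_{\pi_2}(L^q)
\quad\Longleftrightarrow\quad
\begin{cases}
p\le 2\le q, & \text{or}\\
p\le q \text{ and } \pi_1(G_1)=\pi_2(G_2).
\end{cases}
\]
This proves Gr\"ochenig's conjecture for compatible representations, from a weaker
hypothesis and with a stronger conclusion.

Section~\ref{sec:flex} answers the second question. By Theorem~\ref{thm:flex}, any
two representations of the class under consideration can be realized with the same
spaces $\Co(L^p)$, $1\le p\le\infty$, even if equality of the smooth vectors is
required. Thus the conjecture fails if arbitrary realizations are admitted.
Section~\ref{sec:ex} contains examples and applications.

\section{Fundamentals of nilpotent groups and their coorbit spaces}
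\label{sec:fund}

\subsection{Nilpotent operator groups}

Coorbit spaces only depend on the image of a representation. From now on we
therefore use the letters $G,H,L$ for groups of operators.

\begin{definition}
A \emph{nilpotent operator group} on an infinite-dimensional Hilbert space $\cH$ is
the image $G=\pi(\widetilde G)$ of a connected, simply connected nilpotent Lie group
$\widetilde G$ under an irreducible unitary representation $\pi$ on $\cH$. We write
$\cS_G$ for the space of smooth vectors and $\fg$ for the image of the derived
representation $d\pi$. The unital complex algebra of operators on $\cS_G$ generated
by $\fg$ is denoted by $\cA_G$.
\end{definition}

The elements of $\fg$ are skew-symmetric operators on $\cS_G$, and $G$ consists of
the unitary operators $e^Y$, $Y\in\fg$. The seminorms $u\mapsto\|au\|$, $a\in\cA_G$,
turn $\cS_G$ into a Fr\'echet space on which the group acts smoothly. Its antidual
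is denoted by $\cS_G'$. We will rely on two classical theorems.

\begin{theorem}[Kirillov; \cite{CG} Theorem 4.1.1 and Corollary 4.1.2]
\label{thm:kir}
Realize $\pi$ on $L^2(\R^d)$ by inducing a character from a polarizing subgroup, and
using the coordinates given by a weak Malcev basis through the polarization. Then
$\cS_G$ is the Schwartz space $\cS(\R^d)$, and $\cA_G$ is the algebra of all
differential operators with polynomial coefficients.
\end{theorem}

Every $\pi$ is equivalent to such a \emph{basis realization}. In particular, the
center of $\cA_G$ consists of the scalars. Since the nilpotent Lie algebra $\fg$ has
nontrivial center, this center equals $i\R$, where we identify scalars with
multiples of the identity operator.

After dividing $\widetilde G$ by the identity component of $\ker\pi$, we may assume
that $d\pi$ is injective. An element mapped to a scalar then acts trivially on the
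Lie algebra, and hence is central. It follows that $G\cong\widetilde G/\ker\pi$ is a
connected Lie group with Lie algebra $\fg$ and center $\T$, and that $G/\T$ is a
simply connected nilpotent Lie group. The exponential map induces a diffeomorphism
$\fg/i\R\to G/\T$.

Matrix coefficients of irreducible unitary representations of unipotent real
algebraic groups vanish at infinity modulo the projective kernel. As $\T$ is
compact, this takes the following form.

\begin{theorem}[Howe and Moore; \cite{HM} Theorem 6.1]
\label{thm:HM}
Let $G$ be a nilpotent operator group on $\cH$. For $u,w\in\cH$ and $c>0$, the set
$\{x\in G:|\langle xu,w\rangle|\ge c\}$ is compact in the Lie group $G$.
\end{theorem}

\begin{remark}
\label{rem:top}
For a unit vector $u=w$ and $c=1/2$, this compact set is a neighborhood of the
identity for the strong operator topology on $G$. Hence that topology agrees with
the Lie group topology. The Lie group $\widetilde G/\ker\pi$, as well as $\fg$,
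$\cS_G$ and $\cA_G$, is therefore determined by the set of operators $G$.
\end{remark}

Let $\cA_G^k$ be the span of all products of at most $k$ elements of $\fg$. This
space is finite-dimensional, and for $Y\in\fg$ the derivation $\ad Y=[Y,\cdot]$ acts
nilpotently on it, by the Leibniz rule. We have
\begin{equation}
\label{eq:Ad}
e^{Y}ae^{-Y}=e^{\ad Y}a,\qquad Y\in\fg,\ a\in\cA_G,
\end{equation}
because both sides are automorphisms of $\cA_G$ that agree on $\fg$. In particular,
the left-hand side is a polynomial function of $Y$.

\subsection{Coorbit spaces}

We call a nilpotent operator group $G$ \emph{square-integrable} if it has a nonzero
matrix coefficient in $L^2(G)$. This holds whenever $\pi$ is square-integrable modulo
the center. The Haar measure can then be normalized so that
\begin{equation}
\label{eq:orth}
\int_G|\langle f,xh\rangle|^2\,dx=\|f\|^2\|h\|^2,\qquad f,h\in\cH .
\end{equation}
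Identify $G/\T$ with a linear complement $\fn$ of $i\R$ in $\fg$, by means of
exponential coordinates, and fix a euclidean norm on $\fn$. Matrix coefficients of
smooth vectors are Schwartz functions on $\fn$ that depend continuously on the
vectors; see \cite[Theorem 4.5.11]{CG} and the summary in \cite[Section 2]{EV}. Thus,
for every bounded set $\mathcal B\subset\cS_G$ and every $M>0$,
\begin{equation}
\label{eq:decay}
|\langle u,e^{z}w\rangle|\le C_{\mathcal B,M}\,(1+|z|)^{-M},
\qquad u,w\in\mathcal B,\ z\in\fn .
\end{equation}

A \emph{moderate weight} is a measurable function $m:G/\T\to(0,\infty)$ such that
$m(xy)$ and $m(yx)$ are bounded by $m(x)v(y)$, for some function $v$ of polynomial
growth. Fix a unit vector $g\in\cS_G$, and let $V^G_gf(x)=\langle f,xg\rangle$. For
$1\le p\le\infty$ we define
\[
\Co_G(L^p_m)=\{f\in\cS_G': m\,V_g^Gf\in L^p(G)\},
\]
with norm $\|m\,V^G_gf\|_{L^p}$. We omit $m$ if $m\equiv1$.

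\begin{proposition}[\cite{FG1,FG2}; see also \cite{Gr} Section 2.1]
\label{prop:co}
Let $G$ be square-integrable.
\begin{enumerate}[(iii)]
\item[(i)] $\Co_G(L^p_m)$ is a Banach space isomorphic to $\ell^p$. It contains
$\cS_G$, embeds continuously into $\cS_G'$, and is independent of $g$.
\item[(ii)] $G$ acts isometrically on $\Co_G(L^p)$. We have $\Co_G(L^2)=\cH$, and
$\Co_G(L^p)\subset\Co_G(L^q)$ if and only if $p\le q$.
\item[(iii)] For $f\in\Co_G(L^\infty)$ and $h\in\cS_G$,
\begin{equation}
\label{eq:repr}
\langle f,h\rangle=\int_G V_g^Gf(x)\,\langle xg,h\rangle\,dx .
\end{equation}
For $p<\infty$, this integral identifies the dual of $\Co_G(L^p)$ with
$\Co_G(L^{p'})$.
\end{enumerate}
\end{proposition}

\subsection{Coorbit equivalence and compatibility}

Suppose that two nilpotent operator groups on $\cH$ have the same smooth vectors. By
the closed graph theorem, the two Fr\'echet topologies agree. All coorbit spaces of
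the two groups then lie in a common space of distributions, and every inclusion
between them is continuous.

\begin{definition}
Let $G,H$ be nilpotent operator groups on $\cH$ with $\cS_G=\cS_H$.
\begin{enumerate}[(ii)]
\item[(i)] We call $G$ and $H$ \emph{compatible} if $\cA_G=\cA_H$.
\item[(ii)] If both groups are square-integrable, we call them \emph{coorbit
equivalent} if $\Co_G(L^p)=\Co_H(L^p)$ for all $1\le p\le\infty$.
\end{enumerate}
\end{definition}

For compatible groups we simply write $\cS$ and $\cA$.

\begin{remark}
\label{rem:compat}
By Theorem~\ref{thm:kir}, any two basis realizations on the same space $L^2(\R^d)$
are compatible. So compatibility puts no restriction on the isomorphism types of the
groups, apart from the value of $d$. It is also preserved if one of the groups is
conjugated by the Fourier transform, or by any of the unitary operators considered
in Subsection~\ref{subsec:sym}.
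\end{remark}

\section{A coarse criterion for embeddings}
\label{sec:comp}

The following notion takes over the role played in \cite{FK} by the transition map
between two dilation groups. Building a map from matrix coefficients that are
bounded away from zero is also familiar from the rigidity theory of Roe algebras
\cite{SW}.

\begin{definition}
Let $G,H$ be nilpotent operator groups on $\cH$. A map $\phi:G\to H$ is a
\emph{comparison map} if there exist $g,h\in\cH$ and $c>0$ such that
\begin{equation}
\label{eq:comp}
|\langle xg,\phi(x)h\rangle|\ge c\qquad\text{for all }x\in G .
\end{equation}
\end{definition}

No regularity of $\phi$ is assumed. Since the operators are unitary and $\cS_H$ is
dense, we can always achieve $h\in\cS_H$ by decreasing $c$.

\begin{lemma}
\label{lem:comp}
Let $G,H$ be square-integrable nilpotent operator groups with $\cS_G=\cS_H$, and
assume that $\Co_G(L^p)\subset\Co_H(L^q)$ for some $1\le p,q\le\infty$.
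\begin{enumerate}[(ii)]
\item[(i)] If $q<2$, there exists a comparison map $G\to H$.
\item[(ii)] If $p>2$, there exists a comparison map $H\to G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a smooth unit vector. In case (i), the orbit $Gg$ is bounded in
$\Co_G(L^p)$. Hence $\|V^H_g(xg)\|_{L^q}\le C$ for all $x\in G$, and \eqref{eq:orth}
yields
\begin{equation}
\label{eq:holder}
1=\int_H|\langle xg,yg\rangle|^2\,dy\le C^q\sup_{y\in H}|\langle xg,yg\rangle|^{2-q}.
\end{equation}
The supremum is thus bounded below independently of $x$. We choose for $\phi(x)$ any
$y$ at which at least half of it is attained.

In case (ii), pick a finite $r$ with $2<r\le p$. Then
$\Co_G(L^r)\subset\Co_H(L^\infty)$, which means that
$|\langle f,yg\rangle|\le C\|f\|_{\Co_G(L^r)}$ for all $f\in\Co_G(L^r)$ and $y\in H$.
By duality, the orbit $Hg$ is bounded in $\Co_G(L^{r'})$. Since $r'<2$, the argument
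\eqref{eq:holder} applies with $G$ and $H$ exchanged.\qed
\end{proof}

\section{Rigidity of comparison maps}
\label{sec:rigid}

This section is devoted to the following theorem, which does not require
square-integrability.

\begin{theorem}
\label{thm:rigid}
Let $G,H$ be compatible nilpotent operator groups, and let $\phi:G\to H$ be a
comparison map. Then $\fg\subset\fh$ and $G\subset H$. Moreover,
$\{x^{-1}\phi(x):x\in G\}$ is relatively compact in $H$, i.e., $\phi$ is close to the
inclusion map with respect to a word metric on $H$.
\end{theorem}

If $G$ and $H$ were known to lie in a common nilpotent operator group, this would
follow quickly from Theorem~\ref{thm:HM}. In general, however, $\fg$ and $\fh$ can
generate an infinite-dimensional Lie algebra. We will therefore ascend the upper
central series of $\fh$, and show that $G$ normalizes one term after the other.

\subsection{Three auxiliary lemmas}

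The first lemma refines the principle that bounded polynomials are constant, by
describing a direction in which an unbounded orbit escapes. It is a form of the
polynomial divergence used in unipotent dynamics, cf.\ \cite{Mo}.

\begin{lemma}
\label{lem:escape}
Let a connected Lie group $G$ act linearly on a finite-dimensional real normed space
$V$, with $\fg$ acting by nilpotent operators. If $v\in V$ is not fixed by $G$, there
is a sequence $(v_n)$ in the orbit $G\cdot v$ such that $|v_n|\to\infty$ and
$v_n/|v_n|$ converges to a vector fixed by $G$.
\end{lemma}

\begin{proof}
Let $E$ be the set of all limits of $v_n/|v_n|$, where $v_n\in G\cdot v$ and
$|v_n|\to\infty$. For a suitable $Y\in\fg$ the polynomial $t\mapsto\exp(tY)\cdot v$ is
not constant, so $E\neq\emptyset$. The set $E$ is closed, and invariant under the maps
$w\mapsto x\cdot w/|x\cdot w|$, $x\in G$.

By Engel's theorem, there are subspaces $\{0\}=V_0\subset\dots\subset V_s=V$ with
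$\fg\cdot V_j\subset V_{j-1}$. Pick $w\in E\cap V_j$ with $j$ minimal. If $w$ were
not fixed, some polynomial $t\mapsto\exp(tY)\cdot w$ would be nonconstant, with
leading coefficient in $V_{j-1}$. Normalizing and letting $t\to\infty$ would produce
an element of $E\cap V_{j-1}$, contrary to the choice of $j$.\qed
\end{proof}

The second lemma will rule out such escape.

\begin{lemma}
\label{lem:dense}
Let $L$ be a nilpotent operator group on $\cH$ with Lie algebra $\fl$. Let
$B\in\cA_L$ be nonzero and skew-symmetric. Assume that $[B,\fl]\subset\fl$, and that
$\delta=\ad B|_\fl$ is nilpotent. Then $B\cS_L$ is dense in $\cH$.
\end{lemma}

\begin{proof}
If $\delta=0$, then $B$ is central in $\cA_L$, hence a nonzero scalar. So assume
$\delta\ne0$, and let $f\in\cH$ be orthogonal to $B\cS_L$. We have to show that $f=0$.

Consider the linear vector field $DF(Y)=\frac{d}{dt}\big|_{t=0}F(e^{t\delta}Y)$ on
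$\fl$. It is divergence free, because $\delta$ is nilpotent. The formula for the
differential of the exponential map, together with \eqref{eq:Ad}, gives for
$u\in\cS_L$
\begin{align*}
\frac{d}{dt}\Big|_{t=0}e^{Y+t\delta Y}u
&=\Big(\int_0^1e^{s\ad Y}[B,Y]\,ds\Big)e^Yu\\
&=(B-e^{\ad Y}B)e^Yu=Be^Yu-e^YBu .
\end{align*}
Writing $F_{u,w}(Y)=\langle e^Yu,w\rangle$ and using skew-symmetry, we obtain
\[
DF_{u,w}(Y)=\langle Be^Yu,w\rangle+\langle u,Be^{-Y}w\rangle,\qquad u,w\in\cS_L .
\]
Now let $k\in C_c^\infty(\fl)$ and $K=\int_\fl k(Y)e^Y\,dY$. Integration by parts
yields
\begin{equation}
\label{eq:weak}
-\int_\fl Dk(Y)\,F_{u,w}(Y)\,dY=\langle BKu,w\rangle+\langle u,BK^*w\rangle .
\end{equation}
Lebesgue measure on $\fl$ is a Haar measure of the simply connected covering group
of $L$. Hence $K$ and $K^*$ are G\aa rding operators, and map $\cH$ continuously into
$\cS_L$. Both sides of \eqref{eq:weak} are therefore continuous on $\cH\times\cH$, and
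the identity holds for all $u,w\in\cH$.

For $u=w=f$ the right-hand side vanishes. Thus the continuous function $F=F_{f,f}$
satisfies $DF=0$ in the sense of distributions, and so
\[
F(e^{t\delta}Y)=F(Y),\qquad t\in\R,\ Y\in\fl .
\]
Let $Y\in\fl$ with $\delta Y\ne0$. If $\delta Y\notin i\R$, then $t\mapsto
e^{t\delta}Y+i\R$ is a nonconstant polynomial with values in $\fl/i\R$. It leaves
every compact set, and Theorem~\ref{thm:HM} gives $F(Y)=0$. If $\delta Y=i\tau$ with
$\tau\in\R\setminus\{0\}$, then $e^{t\delta}Y=Y+it\tau$. Hence
$F(Y)=e^{it\tau}F(Y)$ for all $t$, and again $F(Y)=0$.

Thus $F$ vanishes outside the proper subspace $\ker\delta$. By continuity,
$\|f\|^2=F(0)=0$.\qed
\end{proof}

For the rest of this section, $G$ and $H$ are compatible, and
\[
\{0\}=\fm_0\subset\fm_1=i\R\subset\fm_2\subset\dots\subset\fm_s=\fh
\]
is the upper central series of $\fh$. Thus $[\fh,\fm_j]\subset\fm_{j-1}$ for
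$1\le j\le s$. We consider the statements
\begin{equation}
\tag{$P_j$}
[\fg,\fm_l]\subset\fm_{l-1}\qquad\text{for all }1\le l\le j .
\end{equation}
The third lemma provides the groups to which Lemma~\ref{lem:dense} will be applied.

\begin{lemma}
\label{lem:join}
If $(P_j)$ holds, then $L_j=\{e^Xe^Y:X\in\fm_j,\ Y\in\fg\}$ is a nilpotent operator
group. It is compatible with $G$, and its Lie algebra is $\fm_j+\fg$.
\end{lemma}

\begin{proof}
By $(P_j)$, the Lie algebra $\fg$ acts on $\fm_j$ by derivations. The semidirect
product $\fm_j\rtimes\fg$ is nilpotent, since its adjoint action maps $\fm_l$ into
$\fm_{l-1}$ for $l\le j$, and its quotient by $\fm_j$ is nilpotent. For $X\in\fm_j$ and
$Y\in\fg$, the element $X'=e^{\ad Y}X$ lies in $\fm_j$, and
\[
e^Ye^{tX}e^{-Y}=e^{tX'},\qquad t\in\R .
\]
Indeed, both one-parameter groups preserve $\cS$, which is therefore a core for both
generators, and the generators agree on $\cS$ by \eqref{eq:Ad}.

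It follows that $(\exp X,\exp Y)\mapsto e^Xe^Y$ is a unitary representation of the
simply connected group with Lie algebra $\fm_j\rtimes\fg$. It is irreducible, since
its image $L_j$ contains $G$. Its smooth vectors are smooth for $G$. Conversely,
$(X,Y)\mapsto e^Xe^Yu$ is smooth for $u\in\cS$, because $G$ and $H$ act smoothly on
$\cS$. Finally, the derived representation has image $\fm_j+\fg$, which generates
$\cA$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}

Fix $g\in\cH$, $h\in\cS$ and $c>0$ as in \eqref{eq:comp}. The main step is the
following.

\begin{lemma}
\label{lem:induction}
If there is a comparison map $\phi:G\to H$, then $(P_j)$ holds for all $1\le j\le s$.
\end{lemma}

\begin{proof}
Statement $(P_1)$ is trivial. Let $j\ge2$, assume $(P_{j-1})$, and write
$\fm=\fm_{j-1}$. Suppose that some $X\in\fm_j$ satisfies $[\fg,X]\not\subset\fm$.

\emph{Step 1: An escaping sequence.} By compatibility, $\fh\subset\cA_G^k$ for some
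$k$. Let $V$ be the real vector space of skew-symmetric elements of $\cA_G^k$, with
any norm, and give $V/\fm$ the quotient norm. By \eqref{eq:Ad} and $(P_{j-1})$, the
group $G$ acts by conjugation on $V$ and on $V/\fm$, and $\fg$ acts nilpotently. The
coset $X+\fm$ is not fixed. Lemma~\ref{lem:escape} provides $x_n\in G$ such that the
cosets
\[
v_n=x_n^{-1}Xx_n+\fm
\]
satisfy $|v_n|\to\infty$ and $v_n/|v_n|\to v_\infty$, where $v_\infty$ is fixed by $G$.

\emph{Step 2: The limit operator.} Let
\[
U_n=x_n^{-1}\phi(x_n),\qquad A_n=U_nXU_n^{-1}.
\]
Since $[\fh,X]\subset\fm$ and $\fm$ is an ideal of $\fh$, we have
$\phi(x_n)X\phi(x_n)^{-1}\in X+\fm$. Hence $A_n\in V$ and $A_n+\fm=v_n$, regardless of
the value of $\phi(x_n)$. In particular, $\lambda_n=|A_n|\ge|v_n|$ tends to infinity.
After passing to a subsequence, we may assume that
\[
B_n=\lambda_n^{-1}A_n\to B\in V,\qquad \lambda_n^{-1}|v_n|\to\theta\in[0,1].
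\]
Then $|B|=1$. Moreover, the coset $B+\fm=\theta v_\infty$ is fixed by $G$, that is,
\begin{equation}
\label{eq:B1}
[B,\fg]\subset\fm .
\end{equation}
For $l\le j-1$, the space $\fm_l$ is normalized by both $G$ and $H$, hence by $U_n$.
Therefore $[A_n,\fm_l]=U_n[X,\fm_l]U_n^{-1}\subset\fm_{l-1}$, and in the limit
\begin{equation}
\label{eq:B2}
[B,\fm_l]\subset\fm_{l-1},\qquad 1\le l\le j-1 .
\end{equation}
By \eqref{eq:B1} and \eqref{eq:B2}, $\ad B$ restricts to a nilpotent endomorphism of
$\fm+\fg$. This is the Lie algebra of the group $L_{j-1}$ from Lemma~\ref{lem:join}.
Hence Lemma~\ref{lem:dense} shows that $B\cS$ is dense in $\cH$.

\emph{Step 3: The contradiction.} Passing to a further subsequence, we may assume that
$U_nh$ converges weakly to some $f\in\cH$. By \eqref{eq:comp} we have
$|\langle g,U_nh\rangle|\ge c$, so $f\ne0$. Let $u\in\cS$. Since $V$ is
finite-dimensional, $B_nu\to Bu$ in norm. Using the skew-symmetry of $B_n$ and the
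relation $B_nU_nh=\lambda_n^{-1}U_nXh$, we find
\[
|\langle f,Bu\rangle|=\lim_{n\to\infty}|\langle U_nh,B_nu\rangle|
=\lim_{n\to\infty}\lambda_n^{-1}|\langle U_nXh,u\rangle|=0 .
\]
Thus $f$ is a nonzero vector orthogonal to $B\cS$, contradicting Step 2. This proves
$(P_j)$.\qed
\end{proof}

\textit{Completing the proof of Theorem~\ref{thm:rigid}:}
By Lemmas~\ref{lem:induction} and \ref{lem:join}, $L=L_s=HG$ is a nilpotent operator
group, and $\fh$ is an ideal of its Lie algebra $\fl=\fh+\fg$. The elements
$x^{-1}\phi(x)$ belong to $L$. By \eqref{eq:comp} and Theorem~\ref{thm:HM}, they all lie
in a compact subset of $L$. Hence the image of $G$ in the quotient
$L/H=(L/\T)/(H/\T)$ is relatively compact.

This quotient is a simply connected nilpotent Lie group with Lie algebra $\fl/\fh$. In
exponential coordinates, the image of the one-parameter group $(e^{tY})_{t\in\R}$, for
$Y\in\fg$, is the line $t\mapsto tY+\fh$. Since this line is bounded, $Y\in\fh$. We
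conclude that $\fg\subset\fh$, $G\subset H$ and $L=H$, which also gives the last
assertion.\qed

\section{Characterizing coorbit equivalence}
\label{sec:main}

For square-integrable groups, the inclusion in Theorem~\ref{thm:rigid} cannot be
proper.

\begin{lemma}
\label{lem:equal}
Let $G\subset H$ be square-integrable nilpotent operator groups with the same smooth
vectors, and with $\fg\subset\fh$. Then $G=H$.
\end{lemma}

\begin{proof}
The group $G/\T$ is a closed connected subgroup of $H/\T$. Malcev coordinates
therefore identify $H/G$ with $\R^k$, where $k=\dim\fh-\dim\fg$, and the invariant
measure with Lebesgue measure \cite[Section 1.2]{CG}. For a unit vector $g$, Weil's
formula and \eqref{eq:orth} give
\[
1=\int_H|\langle g,yg\rangle|^2\,dy
=\int_{H/G}\int_G|\langle y^{-1}g,xg\rangle|^2\,dx\,d\dot y
=\int_{H/G}1\,d\dot y .
\]
Hence $k=0$.\qed
\end{proof}

We can now state the main result.

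\begin{theorem}
\label{thm:main}
Let $G,H$ be compatible square-integrable nilpotent operator groups. Then the
following are equivalent:
\begin{enumerate}
\item[(a)] $G=H$.
\item[(b)] $G$ and $H$ are coorbit equivalent.
\item[(c)] $\Co_G(L^p)=\Co_H(L^q_m)$ for some $1\le p,q\le\infty$ with $p\ne2$, and some
moderate weight $m$.
\item[(d)] $\Co_G(L^p)\subset\Co_H(L^q)$ for some $1\le p,q\le\infty$ with $q<2$ or $p>2$.
\item[(e)] There exists a comparison map $G\to H$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:top}, (a) implies all other conditions, and (b) clearly implies
(c). The implication (e) $\Rightarrow$ (a) follows from Theorem~\ref{thm:rigid} and
Lemma~\ref{lem:equal}. Since (a) is symmetric in $G$ and $H$, Lemma~\ref{lem:comp} then
yields (d) $\Rightarrow$ (a).

It remains to prove (c) $\Rightarrow$ (a). By Proposition~\ref{prop:co}(i), the spaces
$\ell^p$ and $\ell^q$ are isomorphic, so $p=q$. For $y,z\in H$ we have
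$m(y)/v(z^{-1})\le m(yz)\le m(y)v(z)$. Together with \eqref{eq:decay}, this shows that
\[
m(y)\asymp\|yg\|_{\Co_H(L^p_m)}\asymp\|yg\|_{\Co_G(L^p)},\qquad y\in H .
\]
If $p<2$, then $\Co_G(L^p)\subset\cH$, so $m$ is bounded away from zero. Thus
$\Co_G(L^p)=\Co_H(L^p_m)\subset\Co_H(L^p)$, and (d) holds. If $p>2$, then
$\cH\subset\Co_G(L^p)$, so $m$ is bounded. Thus
$\Co_H(L^p)\subset\Co_H(L^p_m)=\Co_G(L^p)$, and (d) holds with $G$ and $H$ exchanged.
In both cases $G=H$.\qed
\end{proof}

In the language of the introduction, we obtain all embeddings between unweighted
coorbit spaces, and in particular Gr\"ochenig's conjecture.

\begin{corollary}
\label{cor:emb}
Let $\pi_1,\pi_2$ be irreducible unitary representations of connected, simply
connected nilpotent Lie groups $G_1,G_2$, square-integrable modulo the centers. Assume
that both are basis realizations on $L^2(\R^d)$, $d\ge1$, or more generally that their
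images are compatible nilpotent operator groups. Let $1\le p,q\le\infty$. Then
$\Co_{\pi_1}(L^p)\subset\Co_{\pi_2}(L^q)$ if and only if
\begin{enumerate}[(ii)]
\item[(i)] $p\le2\le q$, or
\item[(ii)] $p\le q$ and $\pi_1(G_1)=\pi_2(G_2)$.
\end{enumerate}
In particular, if $\Co_{\pi_1}(L^p)=\Co_{\pi_2}(L^p)$ for one $p\ne2$, then the Lie groups
$G_1/\ker\pi_1$ and $G_2/\ker\pi_2$ are isomorphic.
\end{corollary}

\begin{proof}
Both conditions are sufficient by Proposition~\ref{prop:co}(ii). If the embedding
holds and (i) fails, then $\pi_1(G_1)=\pi_2(G_2)$ by Theorem~\ref{thm:main}, and
$p\le q$ by Proposition~\ref{prop:co}(ii). The last statement follows from
Remark~\ref{rem:top}.\qed
\end{proof}

\section{Coorbit equivalence without compatibility}
\label{sec:flex}

One might hope that compatibility could be weakened to equality of the smooth
vectors, which is all that is needed to compare the spaces. The next theorem shows
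that the spaces $\Co(L^p)$ then carry no information about the group.

\begin{theorem}
\label{thm:flex}
Let $G$ and $H$ be square-integrable nilpotent operator groups on Hilbert spaces
$\cH_G$ and $\cH_H$. There is a unitary operator $W:\cH_G\to\cH_H$ with
$W\cS_G=\cS_H$, such that $WGW^{-1}$ and $H$ are coorbit equivalent.
\end{theorem}

For example, every such $G$ can be realized on $L^2(\R)$ with smooth vectors
$\cS(\R)$ and with $\Co_G(L^p)=M^p(\R)$ for all $p$. By Lemma~\ref{lem:comp}, there are
consequently comparison maps between groups that are not even quasi-isometric.

For two Heisenberg groups, the theorem follows from the existence of Wilson bases
\cite{FGW}. In general, the abstract isomorphisms of Proposition~\ref{prop:co}(i) are
not enough, since we need a single unitary operator. We construct it by a unitary
version of Pe\l czy\'nski's decomposition method \cite{Pe}.

\subsection{Regular operators}

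To each Hilbert space in this section we attach a \emph{test space} and an
\emph{$L^1$-space}. For $\cH_G$, these are $\cS_G$ and $\Co_G(L^1)$. For $\ell^2(I)$,
with $I$ a countable subset of a euclidean space, they are the space $s(I)$ of rapidly
decreasing sequences and $\ell^1(I)$. Finite direct sums are treated componentwise.

A bounded operator $T$ is called \emph{regular} if both $T$ and $T^*$ map test space
into test space, and $L^1$-space into $L^1$-space. These restrictions are continuous by
the closed graph theorem. Sums, products and adjoints of regular operators are regular.

All our index sets $I$ satisfy $cR^a\le\#\{\iota\in I:|\iota|\le R\}\le CR^b$ for
large $R$, with positive constants. If such a set is enumerated in order of
nondecreasing norm, then $n$ and $1+|\iota_n|$ are bounded by polynomials in each other.
The enumeration thus defines a regular unitary operator from $\ell^2(I)$ onto
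$\ell^2=\ell^2(\N)$.

As before, we identify $N=G/\T$ with $\fn$, and we write $\sigma(z)=e^z\in G$ for
$z\in N$. The group law of $N$ is polynomial, and $\sigma(z)\sigma(z')\in\T\,\sigma(zz')$.
Haar measure on $N$ is Lebesgue measure, normalized in accordance with
\eqref{eq:orth}. Let $\nu=\dim N$. A set $\Lambda\subset N$ is \emph{separated} if the
sets $\lambda\Omega$, $\lambda\in\Lambda$, are disjoint for some bounded unit
neighborhood $\Omega$. Since the group law is polynomial, comparing volumes yields
constants $C,b$ with
\begin{equation}
\label{eq:count}
\#\{\lambda\in\Lambda:|z^{-1}\lambda|\le R\}\le CR^b,\qquad z\in N,\ R\ge1 .
\end{equation}

\begin{lemma}
\label{lem:mol}
Let $\Lambda\subset N$ be separated and $I\subset\Lambda\times\Z^\nu$. Let
$(\eta_{\lambda,k})_{(\lambda,k)\in I}$ be such that
$\{(1+|k|)^M\eta_{\lambda,k}:(\lambda,k)\in I\}$ is bounded in $\cS_G$ for every $M$, and
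put $\psi_{\lambda,k}=\sigma(\lambda)\eta_{\lambda,k}$. If the operator
$T:f\mapsto(\langle f,\psi_{\lambda,k}\rangle)_{(\lambda,k)\in I}$ is bounded from $\cH_G$
to $\ell^2(I)$, then it is regular.
\end{lemma}

\begin{proof}
By \eqref{eq:decay}, we have for $u\in\cS_G$ and all $M$
\begin{equation}
\label{eq:mol}
|\langle\sigma(z)u,\psi_{\lambda,k}\rangle|
\le C_{u,M}\,(1+|z^{-1}\lambda|)^{-M}(1+|k|)^{-M}.
\end{equation}
Setting $z=0$ shows $T\cS_G\subset s(I)$. Summing \eqref{eq:mol} with the help of
\eqref{eq:count} gives $\sup_{x\in G}\|T(xg)\|_{\ell^1}<\infty$, so that
$T\,\Co_G(L^1)\subset\ell^1(I)$ by \eqref{eq:repr}.

The adjoint is given by $T^*c=\sum c_{\lambda,k}\psi_{\lambda,k}$. Integrating
\eqref{eq:mol} over $z$ shows that the $\psi_{\lambda,k}$ are bounded in $\Co_G(L^1)$,
whence $T^*\ell^1(I)\subset\Co_G(L^1)$. Finally, for $a\in\cA_G$ the seminorm
$\|a\psi_{\lambda,k}\|=\|(e^{-\ad\lambda}a)\eta_{\lambda,k}\|$ is bounded by a polynomial
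in $|\lambda|$. Hence $T^*s(I)\subset\cS_G$.\qed
\end{proof}

\begin{lemma}
\label{lem:iso}
There exist regular isometries $T:\cH_G\to\ell^2$ and $J:\ell^2\to\cH_G$.
\end{lemma}

\begin{proof}
To construct $T$, fix a bounded symmetric unit neighborhood $\Omega\subset N$, and a
maximal set $\Lambda$ for which the sets $\lambda\Omega$ are disjoint. Then
$N=\Lambda\Omega^2$. Choose an open cube $Q\subset\fn$ and a real function
$\chi\in C_c^\infty(Q)$ that equals one on $\Omega^2$, and let
\[
\chi_\lambda(z)=\chi(z)\Big(\sum_{\mu\in\Lambda}\chi(\mu^{-1}\lambda z)^2\Big)^{-1/2}.
\]
Then $\sum_\lambda\chi_\lambda(\lambda^{-1}z)^2=1$ for all $z$. The sum over $\mu$ is at
least one. For $z\in Q$ it only involves those $\mu$ for which $\mu^{-1}\lambda$ lies in
a fixed compact set, and their number is bounded by \eqref{eq:count}. Hence all
derivatives of the $\chi_\lambda$ are bounded uniformly in $\lambda$.

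Let $(e_k)_{k\in\Z^\nu}$ be the orthonormal Fourier basis of $L^2(Q)$, and define
\[
\eta_{\lambda,k}=\int_Q\chi_\lambda(z)e_k(z)\,\sigma(z)g\,dz .
\]
Since $z\mapsto\sigma(z)g$ is smooth with values in $\cS_G$, integration by parts shows
that these vectors satisfy the hypothesis of Lemma~\ref{lem:mol}. By Parseval's identity
and \eqref{eq:orth},
\[
\sum_{\lambda,k}|\langle f,\psi_{\lambda,k}\rangle|^2
=\sum_\lambda\int_N\chi_\lambda(z)^2|\langle f,\sigma(\lambda z)g\rangle|^2\,dz=\|f\|^2 .
\]
Enumerating $\Lambda\times\Z^\nu$ now yields $T$.

To construct $J$, pick $X\in\fg\setminus i\R$ whose class is central in $\fg/i\R$. As
$X$ is not central in $\fg$, there is $Y\in\fn$ with $[X,Y]=i$. Let $A$ be the
self-adjoint operator with $e^{tX}=e^{itA}$. Then \eqref{eq:Ad} implies
$e^{-tY}Ae^{tY}=A+t$. Choose $\beta\in C_c^\infty(\R)$, supported in an open interval of
length one, such that $\eta=\beta(A)g$ is a unit vector. By Fourier inversion, $\eta$ is
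the integral of $e^{tX}g$ against a Schwartz function of $t$. Since all seminorms of
$e^{tX}g$ grow polynomially, $\eta\in\cS_G$.

The vectors $e^{nY}\eta$, $n\in\N$, lie in spectral subspaces of $A$ that belong to
disjoint intervals, so they are orthonormal. Thus $Jc=\sum_nc_ne^{nY}\eta$ is an
isometry. The set $\{nY:n\in\N\}$ is contained in a discrete subgroup of $N$, hence
separated, and Lemma~\ref{lem:mol} shows that $J^*$ is regular.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flex}}

We first construct a regular unitary operator $W_G:\cH_G\to\ell^2$. Let
$E_0,E_1:\ell^2\to\ell^2$ extract the subsequences with even and odd indices,
respectively. With $J$ from Lemma~\ref{lem:iso}, the operator
\[
S_1:\cH_G\to\cH_G\oplus\ell^2,\qquad
S_1f=\big((1-JJ^*)f+JE_0J^*f,\ E_1J^*f\big)
\]
is unitary and regular.

Next consider the regular orthogonal projection $P=TT^*$ on $\ell^2$. We write the
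elements of $\ell^2(\N^2)$ as sequences $(c_1,c_2,\dots)$ with $c_n\in\ell^2$, and define
$S_2:\cH_G\oplus\ell^2(\N^2)\to\ell^2(\N^2)$ by
\[
S_2\big(f,(c_n)_n\big)=\big(Tf+(1-P)c_1,\ Pc_1+(1-P)c_2,\ Pc_2+(1-P)c_3,\ \dots\big).
\]
This map fixes the components in $\ker P$, shifts the components in the range of $P$ by
one place, and fills the vacant place with $Tf$. Since $T$ is an isometry onto the
range of $P$, the map $S_2$ is unitary. It is also regular. Indeed, the shifts preserve
$s(\N^2)$ and $\ell^1(\N^2)$, and so does $(c_n)_n\mapsto(Pc_n)_n$, because $P$ is
continuous on $s(\N)$ and on $\ell^1(\N)$. Identifying $\ell^2(\N^2)$ with $\ell^2$ by
enumeration, we obtain $W_G=S_2S_1$.

Construct $W_H$ in the same way, and let $W=W_H^*W_G$. This is a regular unitary
operator. It maps $\cS_G$ onto $\cS_H$, and extends by duality to a bijection
$\cS_G'\to\cS_H'$. Let $g\in\cS_G$ and $h\in\cS_H$ be unit vectors. For
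$f\in\Co_G(L^p)$, formula \eqref{eq:repr} gives
\[
V_h^H(Wf)(y)=\langle f,W^*yh\rangle=\int_GV_g^Gf(x)\,\langle Wxg,yh\rangle\,dx .
\]
Since $W$ and $W^*$ are bounded on the $L^1$-spaces, we have
\[
\sup_{x\in G}\int_H|\langle Wxg,yh\rangle|\,dy<\infty,\qquad
\sup_{y\in H}\int_G|\langle Wxg,yh\rangle|\,dx<\infty .
\]
Schur's test yields $W\,\Co_G(L^p)\subset\Co_H(L^p)$ for $1\le p\le\infty$, and equality
follows by symmetry. As $W\,\Co_G(L^p)=\Co_{WGW^{-1}}(L^p)$, the proof is complete.\qed

\section{Examples and applications}
\label{sec:ex}

Throughout this section, all groups are square-integrable nilpotent operator groups on
$L^2(\R^d)$ for which $\cS=\cS(\R^d)$, and $\cA$ is the algebra of differential operators
with polynomial coefficients.

\subsection{Comparison with modulation spaces}

The modulation spaces belong to the group of time-frequency shifts with phase factors,
whose Lie algebra is
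\[
\fh_d=\mathrm{span}_\R\{i,\ it_1,\dots,it_d,\ \partial_1,\dots,\partial_d\}.
\]
Theorem~\ref{thm:main} decides for every nilpotent group whether it yields new spaces.

\begin{corollary}
If $\fg=\fh_d$, then $\Co_G(L^p)=M^p(\R^d)$ for all $p$. Otherwise, for every $p\ne2$,
neither of the spaces $\Co_G(L^p)$ and $M^p(\R^d)$ contains the other, and
$\Co_G(L^p)\ne M^q_m(\R^d)$ for all $1\le q\le\infty$ and all moderate weights $m$.
\end{corollary}

The second alternative applies whenever $G/\T$ is not abelian, in particular to the
generic representations of the Dynin--Folland group \cite{FRR}. For the representations
of $G_{5,3}$ on functions of $(s,t)\in\R^2$ studied in \cite{Gr}, one finds
\begin{equation}
\label{eq:g53}
\fg=\mathrm{span}_\R\{i,\ it,\ i(s+t^2/2),\ \partial_s,\ \partial_t\}\ne\fh_2 ,
\end{equation}
whereas those of $G_{6,16}$ have $\fg=\fh_2$. This explains the different behavior of the
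two groups observed in \cite{Gr}.

\subsection{A Beurling--Helson type theorem}
\label{subsec:sym}

Call a unitary operator $U$ on $L^2(\R^d)$ \emph{algebraic} if $U\cS=\cS$ and
$U\cA U^{-1}=\cA$. The algebraic operators form a group. It contains the metaplectic
operators, the multiplications by $e^{iP}$ for real polynomials $P$, and the normalized
changes of variables by polynomial bijections with polynomial inverse.

\begin{corollary}
\label{cor:sym}
Let $U$ be algebraic and $p\ne2$. Then $U\,\Co_G(L^p)\subset\Co_H(L^p)$ if and only if
$UGU^{-1}=H$. In particular, $U$ is bounded on $\Co_G(L^p)$ if and only if it normalizes
$G$.
\end{corollary}

\begin{proof}
The group $UGU^{-1}$ is compatible with $H$, and its coorbit spaces are
$U\,\Co_G(L^p)$. Now apply Theorem~\ref{thm:main}.\qed
\end{proof}

For modulation spaces and changes of variables, results of this type are known under
much weaker regularity assumptions \cite{Ok,RSTT}. The corollary applies to all the
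groups considered here, and to arbitrary products of the operators listed above. For
example, the Fourier transform turns $i(s+t^2/2)$ into an operator of second order. It
is therefore unbounded on all coorbit spaces $\Co_G(L^p)$, $p\ne2$, of the group
\eqref{eq:g53}.

\subsection{A continuum of inequivalent scales in dimension 3}

Fix $p\ne2$. By Corollary~\ref{cor:sym}, an algebraic operator can map $\Co_G(L^p)$ into
$\Co_H(L^p)$ only if $\fg\cong\fh$. We apply this to a well-known family of
seven-dimensional Lie algebras.

Let $\lambda_1,\lambda_2,\lambda_3$ be nonzero real numbers with sum zero. Let
$\fg_\lambda$ have the basis $X_1,X_2,X_3,Y_1,Y_2,Y_3,Z$ and the nontrivial brackets
\[
[X_1,X_2]=Y_3,\quad[X_2,X_3]=Y_1,\quad[X_3,X_1]=Y_2,\quad[X_k,Y_k]=\lambda_kZ .
\]
The condition on the sum is the Jacobi identity. If $\ell$ is the coordinate functional
of $Z$, the form $\ell([\cdot,\cdot])$ is nondegenerate modulo the center $\R Z$. By the
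criterion of Moore and Wolf \cite{MW}, the representation associated to $\ell$ is
therefore square-integrable modulo the center. A basis realization acts on $L^2(\R^3)$,
and its image $G_\lambda$ has Lie algebra isomorphic to $\fg_\lambda$.

For $u,v,w\in\mathrm{span}\{X_1,X_2,X_3\}=\R^3$ we have
\[
[u,[v,w]]=\det(D_\lambda u,v,w)\,Z,\qquad
D_\lambda=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3).
\]
An isomorphism $\fg_\lambda\to\fg_\mu$ multiplies $Z$ by some $c\ne0$, and induces a map
$A\in\mathrm{GL}(\R^3)$ between the abelianizations. The last formula then gives
$\det(A)\,A^{-1}D_\mu A=cD_\lambda$, so $\mu$ is proportional to a permutation of
$\lambda$.

Hence the parameters $\lambda=(1,\tau,-1-\tau)$, $0<\tau\le1$, yield a continuum of
spaces $\Co_{G_\lambda}(L^p)$ on $\R^3$, none of which is mapped into another one by an
algebraic operator. Note that all phase spaces $G_\lambda/\T$ are isomorphic to the free
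two-step nilpotent group on three generators. So even the isomorphism type of the
phase space does not determine the scale.

\section{Concluding remarks}

Theorems~\ref{thm:main} and \ref{thm:flex} answer Gr\"ochenig's question under both of its
possible readings. For the realizations provided by Kirillov's theory, a single space
$\Co(L^p)$ with $p\ne2$ determines the group, even as a set of operators. For arbitrary
realizations, the whole unweighted scale determines nothing about the group.

Our argument needs at least one of the two spaces to be an unweighted $L^p$-coorbit
space, since this is what produces a comparison map. We have not treated equalities
$\Co_G(L^p_m)=\Co_H(L^p_w)$ in which both weights are nontrivial, nor mixed norms of the
kind considered for the Dynin--Folland group in \cite{FRR}. By Theorem~\ref{thm:main},
extending the classification to these cases amounts to proving the lower bound
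\eqref{eq:comp}.

\end{document}
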